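\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}

\title{Block Crossings of Metro Lines in Planar Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lines that share a track in a metro map are easier to follow if they cross in
blocks. Fink and Pupyrev showed that a network with $n$ vertices can be drawn
with $O(n^{3/2})$ block crossings and that this is optimal, but their
worst-case networks are not planar. We determine the worst case for planar
networks up to a factor of $O(\log\log n)$. We show that $O(n\log n)$ block
crossings always suffice, even if no two lines may cross twice, and that
$\Omega(n\log n/\log\log n)$ can be necessary. For $m$ stations and
$\ell\ge m(\log m)^{\varepsilon}$ lines our bounds match: the worst case is
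$\Theta(\ell\log\ell/\log(2+\ell/m))$. In terms of the number of lines and the
number of shared edges, the planar worst case follows the Szemer\'edi--Trotter
bound.
\end{abstract}

\section{Introduction}

A metro map draws all lines that use a track side by side. Some of these lines
have to change places, and it helps the reader if whole groups do so at once.
Fink and Pupyrev~\cite{fp} called an exchange of two adjacent groups a
\emph{block crossing}. Their main theorem states that a set $L$ of lines can
be drawn with $O(|L|\sqrt{|E'|})$ block crossings, where $E'$ is the set of
edges used by more than one line. They matched this bound with networks built
from projective planes, and they pointed out that these networks are not
planar.

\subsubsection{Motivation.}
Track maps, routing grids in chip layout, and routing graphs for edge bundling
are planar or nearly so. For such networks the general bound leaves a wide
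range open. On a tree, two block crossings per line are enough~\cite{fp}. On a
planar graph with $n$ vertices, the general bound allows $n^{3/2}$ in total. We
ask whether planar networks behave like trees, like general graphs, or like
neither.

\subsubsection{Problem definition.}
We use the model of~\cite{fp}. An instance is a simple graph $G=(V,E)$ with a
cyclic order (\emph{rotation}) of the edges at each vertex, and a set $L$ of
simple paths called \emph{lines}. The ends of the lines are \emph{terminals}.
We call all other vertices \emph{stations}. Two assumptions are made
throughout.
\begin{itemize}
\item Each terminal has degree one and belongs to one line (\textbf{path
terminal property}).
\item The common vertices and edges of two lines form a path, which may be
empty or a single vertex (\textbf{path intersection property}).
\end{itemize}
We write $\ell=|L|$, and $m\ge2$ for the number of stations. An instance is
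\emph{planar} if $G$ with its rotations is a plane graph.

Let $L_e$ be the set of lines on an edge $e$. A \emph{block move} exchanges two
adjacent intervals of a linear order. A \emph{solution} assigns to every edge
$e$ a sequence of orders of $L_e$, leading from one end of $e$ to the other by
block moves. Each move is one block crossing. The orders must be
\emph{consistent} at every vertex $v$. This means that, on each edge at $v$,
the lines are grouped by the edge on which they continue, the groups follow
the rotation at $v$, and each group keeps its order while passing through $v$.

Consistency can be checked pair by pair. If two lines share an edge, the
rotation \emph{prescribes} their relative order at each end of their common
path. They must have the prescribed order at both ends, and they may change
order only inside edges. Lines that share just a vertex may cross there for
free.

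\begin{problem}[\textbf{BCM} and \textbf{MBCM}]
Find a solution with the fewest block crossings (BCM). Find a \emph{monotone}
solution, in which no two lines cross twice, with the fewest block crossings
(MBCM).
\end{problem}

\subsubsection{Our contribution.}
Planar networks behave neither like trees nor like general graphs; see
Table~\ref{tab}.

We first bound the cost of the algorithm of~\cite{fp} in terms of the order in
which it visits the edges (Sec.~\ref{sec:order}). A suitably biased random
order gives $O((\ell+m)\log m)$ monotone block crossings on every planar
network (Sec.~\ref{sec:mono}). Without monotonicity, a second algorithm saves a
factor of $\log(2+\ell/m)$ (Sec.~\ref{sec:many}).

Our main construction shows that the logarithm cannot be dropped
(Sec.~\ref{sec:lower}). It yields planar networks with $n$ vertices that need
$\Omega(n\log n/\log\log n)$ block crossings. It also shows that the second
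algorithm is worst-case optimal whenever $\ell\ge m(\log m)^\varepsilon$, for
any fixed $\varepsilon>0$. For $\ell=\Theta(m)$, a gap of a factor
$\log\log n$ remains.

Finally, we give the planar counterpart of the bound $O(|L|\sqrt{|E'|})$ in its
own parameters (Sec.~\ref{sec:st}).

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
instances & sufficient & necessary in the worst case & \\
\hline\hline
tree & $2\ell-3$ & $2\ell-3$ & \cite{fp}\\
general, $n$ vertices & $O(n^{3/2})$ & $\Omega(n^{3/2})$ & \cite{fp}\\
\hline
planar, $n$ vertices & $O(n\log n)$ & $\Omega(n\log n/\log\log n)$ &
 Sec.~\ref{sec:mono}, \ref{sec:lower}\\[3pt]
planar, $\ell\ge m$ &
 $O\bigl(\frac{\ell\log\ell}{\log(2+\ell/m)}\bigr)^{*}$ &
 $\Omega\bigl(\frac{\ell\log\ell}{\log(\ell/m+\log\ell)}\bigr)$ &
 Sec.~\ref{sec:many}, \ref{sec:lower}\\[5pt]
planar, $p=|E'|$ & $O((\ell p)^{2/3}+p+\ell\log p)$ &
 $\Omega((\ell p)^{2/3})^{**}$ & Sec.~\ref{sec:st}\\
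\hline
\end{tabular}
\medskip
\caption{Numbers of block crossings. All bounds hold for both BCM and MBCM,
except ${}^*$, which is for BCM. The bound ${}^{**}$ holds for
$C\sqrt p\le\ell\le p^2$, where $C$ is a constant.}
\label{tab}
\end{table}

\subsubsection{Related work.}
Benkert et al.~\cite{benkert} began the study of crossings between metro
lines. Block crossings were introduced in~\cite{fp} and its journal
version~\cite{fpw}. On a single edge, BCM is sorting by transpositions, which
is NP-hard~\cite{bfr}. Alam, Fink, and Pupyrev~\cite{afp} gave a
32-approximation for BCM on trees. The related bundled crossings of graph
drawings are studied in~\cite{afp,af}. We know of no earlier near-linear upper
bound for planar networks, and of no earlier planar example that needs more
than linearly many block crossings in the size of the graph.

We borrow several ideas. The algorithm in Sec.~\ref{sec:order} is that
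of~\cite{fp}, which builds on edge-by-edge ordering methods such
as~\cite{pnbh}. The shortcuts that we count are those of contraction
hierarchies~\cite{gssd}. Bounding them with separators follows nested
dissection~\cite{lrt,bcrw}. Section~\ref{sec:many} adapts the trade-off between
stored subpaths and pieces per query known from range
products~\cite{yao,as}. The threshold rule that moves the lines in
Sec.~\ref{sec:lower} is modelled on consistent digital segments~\cite{cps}.
Section~\ref{sec:st} uses Sz\'ekely's crossing method~\cite{szekely}.

\section{Block Crossings and Edge Orders}
\label{sec:order}

Fix an order of the edges of an arbitrary instance. Call two lines on an edge
$e$ \emph{equivalent} if they are equal or if they share, on each side of $e$,
an edge that is earlier than $e$. By the path intersection property, two lines
that share an earlier edge on one side of $e$ reach the same first earlier edge
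on that side. So this is an equivalence relation. Let $s(e)$ be its number of
classes.

The next lemma is implicit in~\cite{fp}. We prove it in the form that we need.

\begin{lemma}\label{lem:order}
A monotone solution with at most $s(e)-1$ block crossings on each used edge $e$
can be computed in polynomial time.
\end{lemma}

\begin{proof}
We treat the edges in the given order. To order $L_e$ at an end $v$ of $e$,
follow each line away from $e$ through $v$ until it reaches an earlier edge or
a terminal. These walks form a tree, whose leaves are ordered by the rotations.
Lines that reach the same earlier edge $f$ form a \emph{group}, and we order
them as at the near end of $f$. This defines a linear order in which every
group is an interval.

Let two lines have a common path with ends $x$ and $y$, and let $\chi$ be the
earliest edge of this path. We claim that the pair gets the order prescribed at
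$x$ at all edge ends on the $x$-side of the midpoint of $\chi$, and the order
prescribed at $y$ at all others. When $\chi$ is treated, the pair is followed
all the way to $x$ and to $y$, so the claim holds on $\chi$. Now let $e$ be a
later edge, say between $x$ and $\chi$. Towards $x$, the pair separates at $x$
or reaches an earlier edge. Towards $y$, it reaches an earlier edge, at the
latest $\chi$. By induction, both ends of $e$ get the order prescribed at $x$.
Hence the orders are consistent, and the pair can change order only on $\chi$.

Let $a$ and $c$ be equivalent lines on $e$, and let $b$ lie between them at one
end of $e$. Then $b$ belongs to their group on that side. The three lines share
an earlier edge, so they have the same relative order at both ends of $e$.
Thus $b$ lies between $a$ and $c$ at the other end too, and belongs to their
group there. It follows that each class is an interval at both ends of $e$,
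with the same internal order.

We now sort the $s(e)$ classes by repeatedly moving the class that is needed
next to the front of the unsorted part. This takes at most $s(e)-1$ block
moves. It exchanges only pairs that are in the wrong order, each of them once.
\end{proof}

\section{Monotone Block Crossings on Planar Graphs}
\label{sec:mono}

Let $G_0$ be the subgraph induced by the stations. A line with no edge in $G_0$
shares no edge with another line. We ignore such lines and the isolated
vertices of $G_0$.

\subsubsection{A decomposition.}
We use the separator theorem of Lipton and Tarjan~\cite{lt}. It states that
the vertices of a planar graph with $n$ vertices and nonnegative vertex weights
can be partitioned, in polynomial time, into sets $A$, $S$, and $B$ such that
$|S|\le\sqrt{8n}$, no edge joins $A$ to $B$, and each of $A$ and $B$ has at
most $2/3$ of the total weight.

We build a rooted tree of \emph{pieces}, which are subgraphs of $G_0$ without
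isolated vertices. A piece $P$ has $n_P$ vertices and a \emph{boundary}
$\partial P$ of $b_P$ vertices. The root is $G_0$, with empty boundary.

If $n_P$ is at most a suitable constant, then $P$ is a leaf and $S_P=V(P)$.
Otherwise we apply the separator theorem to $P$ twice, once with unit weights
on $V(P)$ and once with unit weights on $\partial P$ only. Let $S_P$ be the
union of the two separators. The two partitions split $V(P)\setminus S_P$ into
at most four nonempty sets with no edges between them. For each of these sets,
the edges of $P$ incident to it form a child $Q$, with
$\partial Q=V(Q)\cap(\partial P\cup S_P)$.

There is a constant $c$ such that every piece has $|S_P|\le c\sqrt{n_P}$. Every
child $Q$ of $P$ satisfies
\[
 n_Q\le\tfrac23n_P+|S_P|\le\tfrac34n_P
 \qquad\text{and}\qquad b_Q\le\tfrac23b_P+|S_P| .
\]
So the tree has height $h=O(\log m)$. The \emph{depth} $d(v)$ of a station $v$
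is the least depth of a piece $P$ with $v\in S_P$.

\begin{lemma}\label{lem:dec}
The decomposition has the following properties.
\begin{enumerate}
\item[(i)] A path in $G_0$ that has inner vertices, all of depth at least $t$,
lies in one piece of depth $t$.
\item[(ii)] A piece $P$ of depth $t$ has $b_P$ vertices of depth less than $t$.
For $i\ge0$, it has at most $4^ic\sqrt{n_P}$ vertices of depth $t+i$.
\item[(iii)] $\sum_P(n_P+b_P^2)=O(m\log m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $t$, a station of depth at least $t$ lies in exactly one piece
of depth $t$. This piece contains all its edges in $G_0$, and the station is
not on its boundary. This gives~(i). It also shows that the vertices of $P$ of
depth less than $t$ form $\partial P$. A vertex of $P$ of depth $t+i$ lies in
$S_Q$ for one of the at most $4^i$ pieces $Q$ that are $i$ levels below $P$.
This gives~(ii).

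The pieces of one depth are edge-disjoint and have no isolated vertices. As
$G_0$ has at most $3m$ edges, their sizes $n_P$ sum to at most $6m$. Hence
$\sum_Pn_P=O(m\log m)$. The children $Q$ of a piece $P$ satisfy
\[
 \sum_Qb_Q^2\le\max_Qb_Q\cdot\sum_Qb_Q
 \le\bigl(\tfrac23b_P+|S_P|\bigr)\bigl(b_P+4|S_P|\bigr)
 \le\tfrac34b_P^2+O(n_P).
\]
The root has empty boundary, so summing over all $P$ gives
$\sum_Pb_P^2\le\frac34\sum_Pb_P^2+O(\sum_Pn_P)$. This proves~(iii).
\end{proof}

\subsubsection{The algorithm.}
Each station $v$ gets an independent random time $T_v$, exponentially
distributed with rate $w(v)=8^{-d(v)}$. Terminals get time $0$. We sort the
edges by the time of their earlier endpoint, breaking ties arbitrarily, and
apply Lemma~\ref{lem:order}.

\begin{theorem}\label{thm:mono}
On a planar instance, the algorithm runs in polynomial time and finds a
monotone solution with $O((\ell+m)\log m)$ block crossings in expectation.
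\end{theorem}

\begin{proof}
By the path intersection property, all lines that contain two given vertices
$f$ and $g$ use the same path between them. Call $\{f,g\}$ a \emph{shortcut} if
such a line exists, the path has inner vertices, and both $f$ and $g$ are
earlier than all of these.

Let $e$ be an edge of $G_0$ with earlier endpoint $v$. On each line of $L_e$,
take on either side of $v$ the nearest vertex that is earlier than $v$. These
two vertices form a shortcut whose earliest inner vertex is $v$. The first and
last edges of its path are earlier than $e$ and lie on different sides of $e$.
So lines that give the same shortcut are equivalent. A shortcut arises in this
way for at most two edges $e$, namely the edges of its path at $v$. Hence the
number of block crossings is at most twice the number of shortcuts.

We first count the shortcuts that contain a terminal. Let $v_1,v_2,\dots$ be
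the stations of a line, starting from one of its terminals. Station $v_i$ forms
a shortcut with this terminal only if it is the earliest of $v_1,\dots,v_i$.
The expected number of such stations is
\[
 \sum_i\frac{w(v_i)}{w(v_1)+\dots+w(v_i)}\le1+\ln(m\,8^h)=O(\log m).
\]
Each line also has one shortcut that joins its two terminals. The expected
total is $O(\ell\log m)$.

Now let $f$ and $g$ be stations that lie on a common line and are not
consecutive on it. Let $z$ be an inner vertex of least depth on the path
between them, and let $t=d(z)$. By Lemma~\ref{lem:dec}(i), the path lies in a
piece $P$ of depth $t$. Put $\omega_P(v)=\min\{1,8^{t-d(v)}\}$. The variable
$X=w(z)T_z$ is exponential with rate $1$. Given $X$, the events $T_f<T_z$ and
$T_g<T_z$ are independent, and
\[
 \Pr[T_f<T_z\mid X]\le\min\{1,8^{t-d(f)}X\}\le\omega_P(f)\max\{1,X\}.
\]
The same holds for $g$. Since $\mathrm E[\max\{1,X\}^2]\le3$, the pair
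$\{f,g\}$ is a shortcut with probability at most $3\omega_P(f)\omega_P(g)$. By
Lemma~\ref{lem:dec}(ii),
\[
 \sum_{v\in V(P)}\omega_P(v)\le b_P+\sum_{i\ge0}8^{-i}4^ic\sqrt{n_P}
 =b_P+2c\sqrt{n_P}.
\]
So the expected number of shortcuts between stations is at most
$3\sum_P(b_P+2c\sqrt{n_P})^2$. By Lemma~\ref{lem:dec}(iii), this is
$O(m\log m)$.
\end{proof}

\section{Block Crossings on Planar Graphs with Many Lines}
\label{sec:many}

If there are more lines than stations, it pays to draw a small dictionary of
auxiliary paths first. We then route each line alongside a few of them and
erase the dictionary.

The auxiliary paths may end at stations. We therefore extend the notion of a
solution: in the consistency condition at a vertex $v$, paths that end at $v$
are ignored. Erasing a path from a solution preserves consistency. It adds no
block crossings, because a block move restricted to a subset is a block move or
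changes nothing.

\begin{lemma}\label{lem:insert}
Suppose that a family of paths has been drawn. Let $p=p_1p_2\cdots p_r$ be a
further path, where each $p_i$ is a subpath of a drawn path or an edge that no
drawn path uses. Then $p$ can be added with at most $2(r-1)$ new block
crossings.
\end{lemma}

\begin{proof}
If $p_i$ is a subpath of a drawn path $q_i$, we draw it immediately to the left
of $q_i$. Whenever $q_i$ belongs to a moving block, we include $p$ in that
block. This needs no new block crossing, and it is consistent at the inner
vertices of $p_i$. On an unused edge, $p$ is alone.

It remains to treat the $r-1$ junctions. Suppose that $p$ passes from $e$ to
$e'$ at a junction $v$. If a drawn path also uses $e$ and $e'$, we want $p$
immediately to its left at $v$ on both edges. Otherwise, we want $p$ at a
position on each of the two edges that respects the rotation at $v$. Such a
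position exists because the other paths are already grouped in rotation order.
On each of $e$ and $e'$, one block move next to $v$ brings $p$ to the desired
position.
\end{proof}

\subsubsection{The dictionary.}
Fix an integer $k\ge1$, and let $B_t=\{v:d(v)<tk\}$ for $t\ge0$. Then
$\emptyset=B_0\subseteq B_1\subseteq\cdots$, and $B_t$ contains all stations
once $tk>h$. The dictionary $\mathcal D$ consists of the following subpaths of
lines:
\begin{itemize}
\item the single edges of $G_0$ that are used by a line;
\item for every $t$, the subpaths with at least one edge that lie in a piece of
depth $tk$ and have both ends in $B_{t+1}$.
\end{itemize}
A subpath of a line is determined by its ends. By Lemma~\ref{lem:dec},
\[
 |\mathcal D|\le3m+\sum_P\bigl(b_P+4^kc\sqrt{n_P}\bigr)^2=O(16^km\log m).
\]

\begin{lemma}\label{lem:dict}
Every member of $\mathcal D$ with at least two edges is a concatenation of two
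shorter members. Every line, without its terminal edges, is a concatenation of
$O(1+(\log m)/k)$ members.
\end{lemma}

\begin{proof}
Let $\sigma\in\mathcal D$ have at least two edges, lie in a piece of depth
$tk$, and have its ends in $B_{t+1}$. Let $s$ be largest such that $B_s$
contains no inner vertex of $\sigma$. Split $\sigma$ at an inner vertex in
$B_{s+1}$. If $s\le t$, this vertex is in $B_{t+1}$, so both parts are members.
If $s>t$, then $\sigma$ lies in a piece of depth $sk$ by
Lemma~\ref{lem:dec}(i). All ends of the two parts are in $B_{s+1}$, so again
both are members.

For a line, let $s\ge1$ be smallest such that the line meets $B_s$. For
$t\ge s$, let $x_t$ and $y_t$ be its first and last vertices in $B_t$. The
subpath from $x_s$ to $y_s$ avoids $B_{s-1}$ and has its ends in $B_s$. The
subpaths from $x_{t+1}$ to $x_t$ and from $y_t$ to $y_{t+1}$ have no inner
vertex in $B_t$ and have their ends in $B_{t+1}$. By Lemma~\ref{lem:dec}(i),
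each of these subpaths is a single vertex or a member. Together they make up
the line without its terminal edges, and only $O(1+h/k)$ of them have an edge.
\end{proof}

\begin{theorem}\label{thm:many}
For a planar instance with $\ell\ge m$, a solution with
$O(\ell\log\ell/\log(2+\ell/m))$ block crossings can be computed in polynomial
time.
\end{theorem}

\begin{proof}
Draw the members of $\mathcal D$ in order of increasing length, then draw the
lines, and finally erase $\mathcal D$. By Lemmas~\ref{lem:insert}
and~\ref{lem:dict}, the number of block crossings is
\[
 O\bigl(16^km\log m+\ell\,(1+(\log m)/k)\bigr).
\]
Choose $k=\max\{1,\lfloor\frac12\log_{16}(\ell/m)\rfloor\}$. Then
$k=\Theta(\log(2+\ell/m))$ and $16^km=O(\sqrt{\ell m})=O(\ell/k)$. As
$k=O(\log\ell)$ and $m\le\ell$, the total is $O(\ell(\log\ell)/k)$.
\end{proof}

The proofs of Theorems~\ref{thm:mono} and~\ref{thm:many} use planarity only
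through the separator theorem and the linear number of edges. Both theorems
therefore hold for every class of graphs that excludes a fixed
minor~\cite{ast}, with constants that depend on the minor.

\section{Worst-Case Examples}
\label{sec:lower}

We now construct planar instances in which a typical line needs many block
crossings. Almost any line would be cheap to draw if it could stay beside one
partner. We prevent this with special edges, called \emph{ramps}. A typical
line passes many ramps, but no two lines share more than one. The difficulty is
to arrange this in a planar graph of linear size in which no two lines meet
twice.

\subsubsection{The construction.}
Fix integers $J\ge1$ and $K\ge2$, and put $H=2J+2$ and $R=JK^J$. The stations
are integer points $(t,y)$, where $t$ is the \emph{time} and $y$ is the
\emph{height}. Edges join $(t,y)$ to $(t+1,y)$ and to $(t+1,y+1)$. This is a
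plane graph.

In each time step, a line either keeps its height or \emph{rises} by one. Once
started, a line runs until the last time step. We attach a private terminal to
its first station and to its last. For $1\le\lambda\le J+1$, a line at height
$zH+\lambda$ is in \emph{channel} $z$ and \emph{lane} $\lambda$.

Every line has a \emph{key}
$\theta=(\theta_0,\dots,\theta_J)\in\{0,\dots,K-1\}^{J+1}$. Its
\emph{$j$-prefix} is $(\theta_0,\dots,\theta_{j-1})$. Keys and prefixes are
compared lexicographically.

Time is divided into nested \emph{epochs}. For $0\le j\le J$, a $j$-epoch has a
label $(\theta_{j+1},\dots,\theta_J)$. The whole construction is the $J$-epoch
with the empty label.
\begin{itemize}
\item A $0$-epoch with label $(\theta_1,\dots,\theta_J)$ takes no time. For
every digit $\theta_0$ and every channel $z\in\{0,\dots,2R-1\}$, it starts one
line with key $(\theta_0,\dots,\theta_J)$ in lane $1$ of channel $z$.
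\item For $j\ge1$, a $j$-epoch with label $(\theta_{j+1},\dots,\theta_J)$ first
runs the $K$ different $(j-1)$-epochs with labels
$(\theta_j,\theta_{j+1},\dots,\theta_J)$, one after the other. It then performs
one \emph{round} of \emph{stage} $j$ for each $\pi\in\{0,\dots,K-1\}^j$, in any
order.
\end{itemize}
In the round for $\pi$, a line is \emph{hopping} if its $j$-prefix is greater
than $\pi$, no matter when it was started. A line is \emph{joining} if its
$j$-prefix equals $\pi$ and it was started during the current $j$-epoch. The
round consists of $H+1$ steps:
\begin{enumerate}
\item in each of the first $J+1$ steps, exactly the hopping lines rise;
\item in the \emph{middle step}, exactly the joining lines rise;
\item in each of the last $J+1$ steps, exactly the hopping lines rise.
\end{enumerate}
So a hopping line moves to the next channel and keeps its lane. A joining line
moves to the next lane and keeps its channel. For each $j\ge1$, a line joins
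exactly once in the $j$-epoch that contains its start, and it then moves from
lane $j$ to lane $j+1$.

Each stage has $K^{J-j}\cdot K^j=K^J$ rounds, so there are $R$ rounds in total.
All heights lie in $[1,3RH]$ and all times in $[0,R(H+1)]$. The numbers $m_0$
of stations and $\ell_0$ of lines satisfy
\begin{equation}\label{eq:size}
 m_0\le72J^2R^2,\qquad
 \ell_0=2RK^{J+1}=\frac{2KR^2}{J},\qquad
 \frac{m_0}{\ell_0}\le\frac{36J^3}{K}.
\end{equation}

\begin{lemma}\label{lem:pip}
The lines have the path intersection property.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be two lines. At the times when both exist, let $D$ be the
height of $u$ minus the height of $v$. We must show that the times with $D=0$
form an interval. Lines with equal keys start together in different channels
and move alike, so they never meet. Assume that the key of $u$ is greater than
that of $v$. Then every prefix of $u$ is at least the corresponding prefix of
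$v$.

Whenever $v$ hops, so does $u$. Hence $D$ can decrease only in a middle step in
which $v$ joins and $u$ does not. Let $j$ be the stage of such a step. There
are two cases.

If the $j$-prefix of $u$ is greater than that of $v$, then $u$ is halfway
through a hop. Modulo $H$, its height lies in $\{J+2,\dots,2J+2\}$. The height
of $v$ lies in $\{1,\dots,J+1\}$ modulo $H$, both before and after the step. So
$D$ is nonzero before and after the step. As $D$ changes by one, its sign stays
the same.

Otherwise, the two $j$-prefixes are equal, and $u$ was started in an earlier
$j$-epoch. Call such a step \emph{special}. Consider the time from the start of
$v$ until just before this step. All rounds in this time belong to the
$j$-epoch of $v$ and have stage at most $j$. So $u$ and $v$ hop in the same
rounds. Throughout this time, the lane of $v$ is at most $j$. The lane of $u$
is at least $j+1$, because $u$ has completed its own $j$-epoch. Thus $D$ is
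congruent modulo $H$ to a number in $\{1,\dots,J\}$, and the lines have not met
before the step.

It follows that $D\ne0$ before the last special step, if there is one. After
that step, or at all times if there is none, the sign of $D$ never decreases.
So the zeros of $D$ form an interval.
\end{proof}

Two lines are \emph{neighbors} in a solution if they are adjacent in one of the
orders on some edge.

\begin{lemma}\label{lem:ramps}
Every solution has at least $J\ell_0/4$ pairs of neighbors.
\end{lemma}

\begin{proof}
Consider a round of stage $j$. The label of its epoch and the prefix $\pi$
determine all digits of a joining line except $\theta_j$. So exactly $K$ keys
join in this round. The lines with one of these keys occupy $2R$ consecutive
channels, one line in each, and they have hopped at most $R$ times. Hence each
of the channels $R,\dots,2R-1$ contains exactly $K$ joining lines, one for each
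key. They are all in lane $j$, so they use the same edge in the middle step. No
other line uses this edge. We call it a \emph{ramp} of stage $j$.

There are $R^2$ ramps in total, and each has at least $K-1$ pairs of neighbors.
Two lines on a ramp of stage $j$ have keys that differ in digit $j$ and nowhere
else. So they cannot share a ramp of another stage. A line uses at most one
ramp of each stage. Therefore no pair is counted twice, and there are at least
$R^2(K-1)\ge KR^2/2=J\ell_0/4$ pairs.
\end{proof}

\begin{lemma}\label{lem:count}
A solution with $B$ block crossings has at most $3B+4m_0+2\ell_0$ pairs of
neighbors.
\end{lemma}

\begin{proof}
Direct all edges along the lines. For each pair of neighbors, consider the
first order along their common path in which they are adjacent. If this order
results from a block move, we charge the pair to the move. A block move creates
at most three adjacencies.

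Otherwise, it is the first order on an edge $e$ that leaves a station $v$. The
two lines enter $v$ on different edges. Indeed, lines that make the same turn
at $v$ form an interval on both edges, in the same order, so the pair would
have been adjacent before. The lines on $e$ are grouped by their incoming edge.
Hence the number of such pairs on $e$ is less than the in-degree of $v$. At
most two edges leaving $v$ carry more than one line, and the in-degrees of the
stations sum to at most $2m_0+\ell_0$. This gives at most $4m_0+2\ell_0$ pairs.
\end{proof}

We also need the following standard fact. Suppose that $r$ lines must reverse
their order on one edge. Then at least $(r-1)/3$ block crossings are necessary,
since all $r-1$ ordered adjacencies must change and a block move changes at
most three.

\begin{theorem}\label{thm:lower}
For all $2\le m\le\ell$, there is a planar instance with at most $m$ stations
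and at most $\ell$ lines in which every solution has
\[
 \Omega\Bigl(\frac{\ell\log\ell}{\log(\ell/m+\log\ell)}\Bigr)
\]
block crossings.
\end{theorem}

\begin{proof}
Let $q=\ell/m+\log_2\ell$ and $K=\lceil36q^4\rceil$. Let $J\ge0$ be the largest
integer with $2JK^{2J+1}\le\ell$. Then $J\le\log_2\ell\le q$ and
$J+1=\Omega(\log\ell/\log q)$.

If $J<48$, the claimed bound is $\Omega(\ell)$. It is attained by a single edge
on which $\ell$ lines reverse their order.

Otherwise, we use the construction with parameters $J$ and $K$. It has
$\ell_0=2JK^{2J+1}\le\ell$ lines. By~\eqref{eq:size}, we have
$m_0/\ell_0\le1/q\le m/\ell\le1$. Lemmas~\ref{lem:ramps} and~\ref{lem:count}
show that the number $B$ of block crossings in any solution satisfies
$3B\ge(J/4-6)\ell_0$. Thus $B\ge J\ell_0/24$. Now take
$\lfloor\ell/\ell_0\rfloor$ disjoint copies. Together they have between
$\ell/2$ and $\ell$ lines and at most $m$ stations, and they need at least
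$J\ell/48$ block crossings.
\end{proof}

Combining Theorems~\ref{thm:mono}, \ref{thm:many}, and~\ref{thm:lower} gives
our main result. For its second part, note that $\ell/m\ge(\log m)^\varepsilon$
implies $\log(\ell/m+\log\ell)=O(\log(2+\ell/m))$.

\begin{corollary}
On planar networks with $n$ vertices, the worst-case optimum of both BCM and
MBCM is $O(n\log n)$ and $\Omega(n\log n/\log\log n)$. For fixed
$\varepsilon>0$, on planar networks with $m$ stations and
$\ell\ge m(\log m)^\varepsilon$ lines, the worst-case optimum of BCM is
\[
 \Theta\Bigl(\frac{\ell\log\ell}{\log(2+\ell/m)}\Bigr).
\]
\end{corollary}

For example, the worst case is $\Theta(\ell\log\ell/\log\log\ell)$ for
$\ell=m\log m$, and it is $\Theta(\ell)$ for $\ell\ge m^{1+\varepsilon}$.

\section{Block Crossings on Planar Graphs with Few Shared Edges}
\label{sec:st}

The bound of~\cite{fp} counts only the set $E'$ of edges with at least two
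lines. This set can be much smaller than the graph. Let $p=|E'|\ge2$. We apply
Lemma~\ref{lem:order} to an order that begins with the edges of $E'$, arranged
uniformly at random.

\begin{theorem}\label{thm:st}
On a planar instance, this algorithm finds a monotone solution with
$O((\ell p)^{2/3}+p+\ell\log p)$ block crossings in expectation.
\end{theorem}

\begin{proof}
For $Q\subseteq E'$, cut all lines at the midpoints of the edges in $Q$. We
call the resulting subpaths the \emph{arcs} of $Q$, and we count equal subpaths
once. Let $A(Q)$ be their number. At most $2\ell$ arcs contain a terminal.

The other arcs form a graph on the $k=|Q|$ midpoints. This graph is simple by
the path intersection property. We claim that it can be drawn with at most
$\ell^2/2$ crossings. Take a monotone solution and draw the lines through each
vertex as chords of a small disk. Any two lines then cross at most once in the
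plane. On each edge of $Q$, contract to a point a segment that runs across all
its lines and avoids their crossings. Drawing each arc along one line that
contains it proves the claim.

By the crossing lemma~\cite{acns}, a simple graph with $k$ vertices and
$a\ge4k$ edges has at least $a^3/(64k^2)$ crossings in every drawing. Hence
\[
 A(Q)\le2\ell+4k+(32k^2\ell^2)^{1/3}.
\]

Let $e_1,\dots,e_p$ be the random order, and let $Q_k=\{e_1,\dots,e_k\}$. Lines
that pass $e_k$ on the same arc of $Q_{k-1}$ are equivalent. So $s(e_k)$ is at
most the number of arcs destroyed when $e_k$ is added. Therefore
$\sum_ks(e_k)$ is at most $\ell$ plus the total number of arcs created. Every
arc created in step $k$ ends at the midpoint of $e_k$. Given the set $Q_k$, the
edge $e_k$ is uniformly distributed in it, so in expectation at most
$2A(Q_k)/k$ arcs are created in this step. The theorem follows from
\[
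 \sum_{k=1}^p\frac2k\Bigl(2\ell+4k+(32k^2\ell^2)^{1/3}\Bigr)
 =O\bigl(\ell\log p+p+(\ell p)^{2/3}\bigr).
\]
\end{proof}

\paragraph{Worst-Case Examples.}
The matching examples come from the standard incidence construction. We claim
no novelty for this direction; as we recall, planar examples of this kind are
discussed in~\cite{fpw}. For $\sqrt p\le\ell\le p^2$, there are $p$ points and
$\ell$ straight lines in the plane with $I=\Omega((\ell p)^{2/3})$
incidences~\cite[Ch.~4]{matousek}. Turn all intersections into vertices, and
end the lines at terminals far away. Expand each of the $p$ points into a short
edge on which all incident lines reverse their order. The result is a planar
instance with $|E'|\le p$ that needs at least $(I-p)/3$ block crossings. For a
suitable constant $C$ and $\ell\ge C\sqrt p$, this is $\Omega((\ell p)^{2/3})$.
Thus the planar worst case is $\Theta((\ell p)^{2/3})$ for
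$C\sqrt p\le\ell\le p^2/\log^3p$. For $\ell=p$, this is $\Theta(p^{4/3})$,
compared with $\Theta(p^{3/2})$ on general graphs.

\section{Conclusion and Open Problems}

Planarity lowers the worst-case number of block crossings from $n^{3/2}$ to
$n\log n$, up to a factor of $\log\log n$. The algorithm of Fink and Pupyrev
achieves this once its edges are taken in a suitable random order. Unlike on
trees, a constant number of block crossings per line does not always suffice,
even if there are more lines than stations.

We have not closed the gap for $\ell=\Theta(m)$. Our examples give each stage
its own lane. This makes the graph larger by a factor polynomial in $J$, which
is the source of the $\log\log n$. We expect that some such loss is unavoidable
and that the true order is $n\log n/\log\log n$. We also do not know whether
Theorem~\ref{thm:many} holds for monotone solutions.

All our results concern the worst case. They do not give an approximation
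algorithm for individual instances, and they do not settle the complexity of
MBCM on a single edge. Both questions were raised in~\cite{fp}.

\end{document}
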